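\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{I}_-}
\newcommand{\Tr}{\mathbb{T}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Cluster expansion for the 1d long-range Ising model]{A Short Proof of the
Cluster Expansion and the Decay of Correlations for the 1d Long-Range Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

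\begin{abstract}
We give a short proof that the low-temperature cluster expansion of the
ferromagnetic Ising chain with couplings $|x-y|^{-\alpha}$, $1<\alpha\le2$,
converges, and that the truncated $n$-point functions have tree decay with
exponent $\alpha$. These results are due to Bissacot and Corsini, whose contours,
polymers and activities we keep. All of them follow from one lemma on sums over
trees, applied once to contours and once to polymers. The Peierls estimates are
proved as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A brief account of earlier work}

The Ising chain with couplings $|x-y|^{-\alpha}$ orders at low temperature when
$1<\alpha\le 2$. Dyson \cite{Dy} proved this in 1969 for $\alpha<2$. In 1982,
Fr\"ohlich and Spencer \cite{FS} settled the case $\alpha=2$ by means of
disconnected contours. Imbrie \cite{Im} built a cluster expansion on those
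contours and found the decay of the truncated two-point function.

In 2005, Cassandro, Ferrari, Merola and Presutti \cite{CFMP} constructed contours
for part of the range $\alpha<2$, assuming a large nearest-neighbor coupling. In
that setting, Cassandro, Merola, Picco and Rozikov \cite{CMPR} obtained a
convergent expansion whose polymers are groups of interacting contours. Affonso,
Bissacot, Corsini and Welsch \cite{ABCW} later proved Peierls estimates for the
Fr\"ohlich--Spencer contours for all $\alpha\in(1,2]$, without that assumption.
The polymer scheme was carried to dimensions $d\ge2$ in \cite{ABMRW}, and to the
whole one-dimensional range by Bissacot and Corsini \cite{BC}.

The paper \cite{BC} is the closest to the present one. It imports the Peierls
estimates from \cite{ABCW}. It then develops separate bounds for trees with one,
two and many fixed vertices, contraction operations of every degree, and estimates
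for chains of incompatible polymers. For correlations of three or more points, it
refers to Corsini's thesis for the details.

\subsection{Description of the results}

We prove Theorems 1.1, 1.2 and 1.3 of \cite{BC} for the same expansion. The set
$\mathscr P_\Lambda$ of polymers in $\Lambda$, the activities $z^+_{\beta,h}$ and
the Ursell functions $\phi_n$ are defined in Section~\ref{sec:polymers}. Put
\begin{equation}\label{eq:series}
 L_\Lambda(h):=\sum_{n\ge1}\frac1{n!}\sum_{\bG\in\mathscr P_\Lambda^n}
 \phi_n(\bG)\prod_{i=1}^n z^+_{\beta,h}(\Gamma_i).
\end{equation}
Limits $\Lambda\uparrow\Z$ are taken along intervals or, in
Theorem~\ref{thm:main}, along any van Hove sequence exhausting $\Z$.

\begin{theorem}\label{thm:main}
Let $\alpha\in(1,2]$. There is $\beta_0=\beta_0(\alpha)$ such that the following
holds for $\beta\ge\beta_0$. If $\emptyset\ne\Lambda\Subset\Z$ and
$h:\Z\to\mathbb C$ satisfies $\|h\|_1\le1/(4\beta)$, then
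\begin{equation}\label{eq:main}
 \frac1{|\Lambda|}\sum_{n\ge1}\frac1{n!}\sum_{\bG\in\mathscr P_\Lambda^n}
 |\phi_n(\bG)|\prod_{i=1}^n|z^+_{\beta,h}(\Gamma_i)|\le e^{-\beta},
\end{equation}
and $e^{L_\Lambda(h)}=Z^+_{\Lambda,\beta,h}$ when $\Lambda$ is an interval. For
$\emptyset\neq A\Subset\Z$, the limits
\[
 p_\beta(h):=\lim_{\Lambda\uparrow\Z}\frac{L_\Lambda(h)}{|\Lambda|}
 \qquad\text{and}\qquad
 \lim_{\Lambda\uparrow\Z}\bigl(L_\Lambda(h)-L_\Lambda(0)\bigr)
\]
exist and are analytic in a neighborhood of the polydisk
$\{h\in\mathbb C^A:\|h\|_\infty\le 1/(5\beta|A|)\}$.
\end{theorem}

Let $\Tr(V)$ and $\Gr(V)$ be the sets of trees and of connected graphs with vertex
set $V$. We identify a graph with its set of edges and write
$\Tr_n=\Tr(\{1,\dots,n\})$. For $\emptyset\ne A\Subset\Z$, let
\[
 \tau(A):=\max_{T\in\Tr(A)}\prod_{\{x,y\}\in T}|x-y|^{-\alpha},
 \qquad\text{so that }\tau(\{x\})=1 .
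\]

\begin{theorem}\label{thm:corr}
Let $\alpha\in(1,2]$ and $N\ge2$. There is $\beta_0=\beta_0(\alpha,N)$ such that,
for $\beta\ge\beta_0$ and $|A|=N$, the truncated correlation of the spins in $A$
satisfies
\[
 \bigl|\langle:\!\sigma_A\!:\rangle^+_\beta\bigr|\le e^{-\beta}\,\tau(A)
 \le e^{-\beta}\sum_{T\in\Tr(A)}\prod_{\{x,y\}\in T}|x-y|^{-\alpha}.
\]
In particular, $|\langle\sigma_x;\sigma_y\rangle^+_\beta|\le
e^{-\beta}|x-y|^{-\alpha}$ for $x\neq y$ and $\beta\ge\beta_0(\alpha,2)$.
\end{theorem}

The two-point exponent is sharp, by the lower bound of Iagolnitzer and Souillard
\cite{IS}.

The proof rests on two observations. Each contour and each polymer is given a
finite set of sites, its \emph{halo}. Say that a system of weights has \emph{tree
decay} if the objects whose halo contains $A$ have total weight at most
$\varepsilon\tau(A)$.

First, tree decay passes from objects to trees of objects (Lemma~\ref{lem:tree}).
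It therefore passes from contours to polymers, and from polymers to clusters. One
induction handles any number of points, and it replaces the tree, contraction and
chain estimates of \cite{BC}.

Second, the convergence criterion for polymers is a consequence of their two-point
tree decay. Indeed, a polymer incompatible with $\Gamma_0$ has in its halo a minus
site $x$ and a plus site $y$ of some contour of $\Gamma_0$
(Lemma~\ref{lem:cut}). The sum of $|x-y|^{-\alpha}$ over such pairs is half the
energy of that contour.

The remaining ingredients are not new. The contours come from \cite{FS,Im}, and
the polymer representation and the form of the activity bound from
\cite{CMPR,ABMRW,BC}. The estimates in Section~\ref{sec:estimates} are those of
\cite{FS,ABCW}; we give short proofs of them, and the proof of
Lemma~\ref{lem:entropy} is the Fr\"ohlich--Spencer multiscale count in integrated
form. The first step of Lemma~\ref{lem:tree} is the usual induction for the
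Koteck\'y--Preiss criterion \cite{KP,FP}. Inequalities like
Lemma~\ref{lem:tau}(ii) appear in \cite{Im,BC}. Tree bounds on correlations go
back to \cite{DIS}; see \cite{Ca} for power-law decay through polymer expansions at
high temperature. We use without proof only two textbook facts, stated in
Section~\ref{sec:formal}.

Section~\ref{sec:prelim} treats contours and Section~\ref{sec:polymers} polymers.
The lemma on trees is in Section~\ref{sec:trees}. Theorems~\ref{thm:main}
and~\ref{thm:corr} are proved in Sections~\ref{sec:conv} and~\ref{sec:corr}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The model}

Fix $\alpha\in(1,2]$. Let $J_{xy}=|x-y|^{-\alpha}$ for $x\ne y$, $J_{xx}=0$, and
$J(D,D')=\sum_{x\in D,\,y\in D'}J_{xy}$. We identify a configuration with plus
boundary condition with its finite set $D$ of minus sites, and put
\[
 H(D):=2J(D,D^c),\qquad H_h(D):=H(D)+2\sum_{x\in D}h_x,\qquad
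 Z^+_{\Lambda,\beta,h}:=\sum_{D\subset\Lambda}e^{-\beta H_h(D)}.
\]
For pairwise disjoint sets $D_i$,
\begin{equation}\label{eq:additive}
 H_h\Bigl(\bigcup_iD_i\Bigr)=\sum_iH_h(D_i)-4\sum_{i<j}J(D_i,D_j).
\end{equation}
For $|A|\ge2$, the truncated correlation is
\[
 \langle:\!\sigma_A\!:\rangle^+_\beta:=\lim_{\Lambda\uparrow\Z}\beta^{-|A|}\,
 \partial_A\log Z^+_{\Lambda,\beta,h}\big|_{h=0},\qquad
 \partial_A:=\prod_{x\in A}\frac{\partial}{\partial h_x}.
\]
The normalization in \cite{BC} has an extra factor $(-2)^{-|A|}$, so
Theorem~\ref{thm:corr} covers it too.

\subsection{Spin flips and contours}

A point $b\in\Z+\frac12$ is a \emph{flip} of $D$ if exactly one of $b\pm\frac12$
lies in $D$. Finite sets $D$ correspond bijectively to \emph{even sets}, that is,
subsets $\gamma\subset\Z+\frac12$ of finite even cardinality. We write
$\I(\gamma)$ for the set with flips $\gamma$, and $H(\gamma)=H(\I(\gamma))$. The
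nearest-neighbor terms give $H(\gamma)\ge2|\gamma|$. Fix
\[
 M\ge\max\{1000,\,8^{1/(\alpha-1)}\}.
\]
All constants below may depend on $\alpha$ and on $M=M(\alpha)$.

\begin{definition}
Two nonempty even sets are \emph{compatible}, written $\gamma\sim\gamma'$, if
\[
 \dist(\gamma,\gamma')>M\min\{\diam\gamma,\diam\gamma'\}^{3/2}.
\]
A \emph{contour} is a nonempty even set that has no partition into two or more
pairwise compatible even sets. The set of contours is $\mathscr C$. A
\emph{family} is a finite, possibly empty, set of pairwise compatible contours.
For a family $\Delta$, we denote by $\I(\Delta)$ and $H_h(\Delta)$ the minus set
and the energy of the configuration with flips $\bigcup\Delta$.
\end{definition}

Note that $\I(\Delta)$ is the symmetric difference of the sets $\I(\gamma)$,
$\gamma\in\Delta$.

\begin{lemma}[\cite{Im}]\label{lem:unique}
Every even set is the union of exactly one family.
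\end{lemma}

\begin{proof}
Take a partition into pairwise compatible even sets with as many parts as possible.
Compatibility passes to even subsets, so each part is a contour.

Let $P,P'$ be two nonempty families with the same union. Let $\gamma$ have the
least diameter $d$ in $P\cup P'$, say $\gamma\in P$. In either family, distinct
contours are more than $Md^{3/2}\ge d$ apart. Hence $\gamma$ is contained in a
single $\gamma'\in P'$. If $\gamma'\neq\gamma$, then
$\gamma\sim\gamma'\setminus\gamma$, which is impossible since $\gamma'$ is a
contour. So $\gamma\in P'$; remove it from both families and repeat.
\end{proof}

For compatible contours, write $\gamma\parallel\gamma'$ if
$\I(\gamma)\cap\I(\gamma')=\emptyset$, and $\gamma\prec\gamma'$ if
$\I(\gamma)\subset\I(\gamma')$. Let $\mathscr D_\gamma=\{\gamma':\gamma'\prec
\gamma\}$, and let $\mathscr I(\gamma)$ be the set of families contained in
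$\mathscr D_\gamma$, the empty one included.

\begin{definition}
Let $\rho=M(\diam\gamma)^{3/2}$. The \emph{halo} $S(\gamma)$ of a contour $\gamma$
is the set of sites $b\pm\frac12$, where $b\in\Z+\frac12$ and
$\dist(b,\gamma)\le\rho$. A set $D$ \emph{cuts} a set $S$ if $S$ meets both $D$
and $D^c$.
\end{definition}

The halo is an interval of at most $5\rho$ sites that strictly contains
$\I(\gamma)$. A site outside it is at distance more than $\rho$ from $\gamma$ and
more than $\rho+1$ from $\I(\gamma)$.

\begin{lemma}\label{lem:halo}
Compatible contours satisfy exactly one of $\gamma\prec\gamma'$,
$\gamma'\prec\gamma$ and $\gamma\parallel\gamma'$. For any two contours,
\begin{align*}
 \gamma\prec\gamma'&\iff S(\gamma)\subset\I(\gamma'),\\
 \gamma\parallel\gamma'&\iff S(\gamma)\cap\I(\gamma')=\emptyset\ \text{ or }\
 S(\gamma')\cap\I(\gamma)=\emptyset .
\end{align*}
Consequently $\prec$ is a strict partial order, and
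$\gamma\prec\gamma'\parallel\gamma''$ implies $\gamma\parallel\gamma''$.
\end{lemma}

\begin{proof}
The inequality $\dist(\gamma,\gamma')>M(\diam\gamma)^{3/2}$ says that no flip of
$\gamma'$ lies between two sites of $S(\gamma)$. Equivalently, $\I(\gamma')$ does
not cut $S(\gamma)$. Thus $\gamma\sim\gamma'$ if and only if one of the following
holds:
\[
 S(\gamma)\subset\I(\gamma'),\quad S(\gamma')\subset\I(\gamma),\quad
 S(\gamma)\cap\I(\gamma')=\emptyset,\quad S(\gamma')\cap\I(\gamma)=\emptyset .
\]
The first gives $\I(\gamma)\subsetneq\I(\gamma')$, the second gives the reverse
inclusion, and the last two make these sets disjoint. This proves the trichotomy
and the equivalences, from which the last sentence follows.
\end{proof}

\subsection{Energy and entropy estimates}\label{sec:estimates}

\begin{lemma}\label{lem:energy}
\textup{(i)} If $\Delta\in\mathscr I(\gamma)$, then
$H(\I(\gamma)\setminus\I(\Delta))\ge H(\Delta)+\frac34H(\gamma)$.

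\textup{(ii)} If $\Gamma$ is a family with $\gamma\parallel\gamma'$ for all
$\gamma\neq\gamma'$ in $\Gamma$, then
\[
 \sum_{\{\gamma,\gamma'\}\subset\Gamma}4J(\I(\gamma),\I(\gamma'))
 \le\frac14\sum_{\gamma\in\Gamma}H(\gamma),
\]
where the first sum is over unordered pairs of distinct contours.
\end{lemma}

\begin{proof}
(i) Write $I=\I(\gamma)$. Since $\I(\Delta)\subset I$,
\begin{equation}\label{eq:erase}
 H(I\setminus\I(\Delta))-H(\Delta)=H(\gamma)-4J(\I(\Delta),I^c).
\end{equation}
Take $\gamma'\in\Delta$ with $2^k\le\diam\gamma'<2^{k+1}$. Let $b$ be its leftmost
flip, let $r=M2^{3k/2}$, and let $U(\gamma')$ be the set of sites within distance
$r/2$ of $b$. Then $|U(\gamma')|\ge r/2$ and
$\I(\gamma')\subset U(\gamma')\subset S(\gamma')\subset I$. Every $y\notin I$ has
$|y-b|>r$, so $J_{xy}\le9J_{uy}$ for all $x,u\in U(\gamma')$. Averaging over $u$
gives
\[
 J(\I(\gamma'),I^c)\le\frac{9\cdot2^{k+1}}{r/2}\,J(U(\gamma'),I^c)
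 =\frac{36}{M2^{k/2}}\,J(U(\gamma'),I^c).
\]
For a given $k$ the sets $U(\gamma')$ are disjoint, by compatibility. Summing over
$\gamma'$ and $k\ge0$, we get
$J(\I(\Delta),I^c)\le\frac{123}{M}J(I,I^c)\le\frac1{16}H(\gamma)$. Insert this in
\eqref{eq:erase}.

(ii) The sets $\I(\gamma)$, $\gamma\in\Gamma$, are disjoint. In each pair, the halo
of one contour misses the minus set of the other. So the left side is at most
$4\sum_\gamma J(\I(\gamma),S(\gamma)^c)$. For $x\in\I(\gamma)$ and
$d=\diam\gamma$, comparison with integrals gives
\[
 \sum_{y\notin S(\gamma)}J_{xy}\le2\sum_{n>Md+1}n^{-\alpha}
 \le\frac{2(Md)^{1-\alpha}}{\alpha-1},\qquad
 \sum_{y\notin\I(\gamma)}J_{xy}\ge2\sum_{n\ge d}n^{-\alpha}
 \ge\frac{2d^{1-\alpha}}{\alpha-1}.
\]
Hence $4J(\I(\gamma),S(\gamma)^c)\le2M^{1-\alpha}H(\gamma)\le\frac14H(\gamma)$.
\end{proof}

\begin{remark}
Only Lemma~\ref{lem:energy} needs $M$ to be large; elsewhere $M\ge1$ suffices. Both
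of its inequalities also follow from Hypothesis~1 of \cite{BC}, so our proofs cover
every $M$ allowed there.
\end{remark}

\begin{lemma}\label{lem:entropy}
Let $c_0=2\log(12M)+68$. If $g_1,\dots,g_{|\gamma|-1}$ are the distances between
consecutive flips of a contour $\gamma$, then $\prod_i(2g_i)\le e^{c_0H(\gamma)}$.
\end{lemma}

\begin{proof}
For real $t\ge1$, let $f(t)+1$ be the largest size of a subset of $\gamma$ whose
points are more than $t$ apart. Let $E(t)$ be the sum of $J_{xy}$ over
$x\in\I(\gamma)$ and $y\notin\I(\gamma)$ with $2t<|x-y|\le4t$. We claim that
\begin{equation}\label{eq:scales}
 2f(t')\le f(t)+64E(t),\qquad\text{where }t':=12Mt^{3/2}.
\end{equation}
We may assume $f(t')\ge1$. Choose a set $P$ of $f(t')+1$ flips that are more than
$t'$ apart. Call $p\in P$ \emph{lonely} if no flip lies at a distance in
$(t,t'/3]$ from $p$, and let $\ell$ be the number of lonely points. For each other
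$p\in P$, add one such flip to $P$. The points of the enlarged set are more than
$t$ apart, so $f(t)+1\ge2(f(t')+1)-\ell$.

If $p$ is lonely, then $\gamma_p=\gamma\cap[p-t,p+t]$ is a proper subset of
$\gamma$ and
\[
 \dist(\gamma_p,\gamma\setminus\gamma_p)>t'/3-t\ge 3Mt^{3/2}
 >M(\diam\gamma_p)^{3/2}.
\]
As $\gamma$ is a contour, $|\gamma_p|$ must be odd. The spins in $[p-2t,p-t)$ are
therefore opposite to those in $(p+t,p+2t]$. Each of these intervals has at least
$t/2$ sites, so together they contribute at least $(t/2)^2(4t)^{-2}=1/64$ to
$E(t)$. Different points $p$ give different pairs of sites. Thus $\ell\le64E(t)$,
which proves \eqref{eq:scales}.

Now integrate \eqref{eq:scales} over $[1,\infty)$ against $dt/t$. Let
$\Sigma=\int_1^\infty f(t)\,dt/t$, which is finite since $f(t)=0$ for
$t\ge\diam\gamma$. We have $dt/t=\frac23\,dt'/t'$, $f\le|\gamma|$ and
$\int_1^\infty E(t)\,dt/t\le\frac{\log2}2H(\gamma)$. Hence
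\[
 \tfrac43\bigl(\Sigma-|\gamma|\log(12M)\bigr)\le\Sigma+32(\log2)H(\gamma).
\]
Since $|\gamma|\le H(\gamma)/2$, this gives $\Sigma\le(c_0-1)H(\gamma)$. Finally,
$f(t)\ge\#\{i:g_i>t\}$, so $\sum_i\log g_i\le\Sigma$ and
$\sum_i\log(2g_i)\le c_0H(\gamma)$.
\end{proof}

\begin{corollary}[Tree decay for contours]\label{cor:contours}
If $1\le|A|\le N$ and $\lambda\ge4c_0N$, then
\[
 \sum_{\gamma:\,A\subset S(\gamma)}e^{-\lambda H(\gamma)}
 \le e^{-4(\lambda-4c_0N)}\,\tau(A).
\]
\end{corollary}

\begin{proof}
A translation class $[\gamma]$ is determined by its sequence $(g_i)$. By
Lemma~\ref{lem:entropy},
\[
 \sum_{[\gamma]}e^{-2c_0H(\gamma)}
 \le\sum_{k\ge1}\Bigl(\sum_{g\ge1}(2g)^{-2}\Bigr)^k<1 .
\]
Also $\diam\gamma=\sum_i g_i\le\prod_i(2g_i)$, so
$|S(\gamma)|\le5Me^{3c_0H(\gamma)/2}\le e^{2c_0H(\gamma)}$. At most $|S(\gamma)|$
translates of $\gamma$ have $A$ in their halo, and if one does, then
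$1\le|S(\gamma)|^{2(N-1)}\tau(A)$. The sum in the statement is therefore at most
$\tau(A)\sum_{[\gamma]}e^{-2c_0H(\gamma)}e^{-(\lambda-4c_0N)H(\gamma)}$. It remains
to use $H(\gamma)\ge4$.
\end{proof}

\section{Polymers}\label{sec:polymers}

\begin{definition}
A \emph{polymer} is a nonempty family $\Gamma$ with $\gamma\parallel\gamma'$ for
all $\gamma\ne\gamma'$ in $\Gamma$. Its halo is
$S(\Gamma)=\bigcup_{\gamma\in\Gamma}S(\gamma)$. The set of polymers is
$\mathscr P$, and
$\mathscr P_\Lambda=\{\Gamma\in\mathscr P:\I(\Gamma)\subset\Lambda\}$.

Write $\Gamma\parallel\Gamma'$ if $\gamma\parallel\gamma'$ for all
$\gamma\in\Gamma$ and $\gamma'\in\Gamma'$. Write $\Gamma\prec\Gamma'$ if
$\Gamma\subset\mathscr D_{\gamma'}$ for some $\gamma'\in\Gamma'$. Two polymers are
\emph{compatible}, written $\Gamma\sim\Gamma'$, if $\Gamma\parallel\Gamma'$,
$\Gamma\prec\Gamma'$ or $\Gamma'\prec\Gamma$.
\end{definition}

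The convergence proof uses only the following property of this relation.

\begin{lemma}\label{lem:cut}
If $\Gamma\not\sim\Gamma_0$, then $\I(\gamma_0)$ cuts $S(\Gamma)$ for some
$\gamma_0\in\Gamma_0$.
\end{lemma}

\begin{proof}
Suppose not. Then either $S(\Gamma)\subset\I(\gamma_0)$ for some
$\gamma_0\in\Gamma_0$, or $S(\Gamma)$ misses every $\I(\gamma_0)$. By
Lemma~\ref{lem:halo}, $\Gamma\prec\Gamma_0$ in the first case and
$\Gamma\parallel\Gamma_0$ in the second.
\end{proof}

\subsection{The polymer gas}

Let $Z^*_{\beta,h}(\gamma)=\sum_{\Delta\in\mathscr I(\gamma)}e^{-\beta
H_h(\Delta)}$. The \emph{activity} of a polymer is
\begin{equation}\label{eq:activity}
 z^+_{\beta,h}(\Gamma):=\sum_{(\Delta_\gamma)_{\gamma\in\Gamma}}\
 \prod_{\gamma\in\Gamma}\frac{e^{-\beta H_h(D_\gamma)}}{Z^*_{\beta,h}(\gamma)}
 \sum_{G\in\Gr(\Gamma)}\prod_{\{\gamma,\gamma'\}\in G}
 \bigl(e^{4\beta J(D_\gamma,D_{\gamma'})}-1\bigr).
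\end{equation}
Here each $\Delta_\gamma$ runs over $\mathscr I(\gamma)$, and
$D_\gamma=\I(\gamma)\setminus\I(\Delta_\gamma)$. This is the activity of
\cite[Section~3.1]{BC}, with the expectation over internal contours written out. It
depends on $h$ only through its values on $\I(\Gamma)$.

\begin{lemma}\label{lem:gas}
If $\Lambda$ is a finite interval and no $Z^*_{\beta,h}(\gamma)$ vanishes, then
$Z^+_{\Lambda,\beta,h}=\sum_X\prod_{\Gamma\in X}z^+_{\beta,h}(\Gamma)$, where $X$
runs over the sets of pairwise compatible polymers in $\mathscr P_\Lambda$.
\end{lemma}

\begin{proof}
Let $\mathscr D$ be a finite set of contours such that
$\mathscr D_\gamma\subset\mathscr D$ whenever $\gamma\in\mathscr D$. Let
$Z(\mathscr D)$ be the sum of $e^{-\beta H_h(\Delta)}$ over families
$\Delta\subset\mathscr D$, so that $Z(\mathscr D_\gamma)=Z^*_{\beta,h}(\gamma)$.
Let $\Xi(\mathscr D)$ be the partition function of the gas of polymers
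$\Gamma\subset\mathscr D$. We show that both $F=Z$ and $F=\Xi$ satisfy
\begin{equation}\label{eq:rec}
 F(\mathscr D)=\sum_{Y}\prod_{\Gamma\in Y}\Bigl(z^+_{\beta,h}(\Gamma)
 \prod_{\gamma\in\Gamma}F(\mathscr D_\gamma)\Bigr),
\end{equation}
where $Y$ runs over the sets of polymers $\Gamma\subset\mathscr D$ that are
pairwise related by $\parallel$.

By Lemma~\ref{lem:halo}, a family is specified by its $\prec$-maximal contours,
which are pairwise related by $\parallel$, and by a free choice of
$\Delta_\gamma\in\mathscr I(\gamma)$ for each maximal $\gamma$. Its minus set is
the disjoint union of the $D_\gamma$. Apply \eqref{eq:additive}, write each factor
$e^{4\beta J(D_\gamma,D_{\gamma'})}$ as
$1+(e^{4\beta J(D_\gamma,D_{\gamma'})}-1)$, and expand the product. Grouping the
maximal contours into the connected components of the resulting graph gives
\eqref{eq:rec} for $Z$.

Likewise, the $\prec$-maximal polymers of a compatible set form a set $Y$ as above.
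Every other polymer lies in $\mathscr D_\gamma$ for exactly one contour $\gamma$ of
a polymer in $Y$. By Lemma~\ref{lem:halo}, a polymer in $\mathscr D_\gamma$ is
automatically compatible with those in $Y$ and with those in
$\mathscr D_{\gamma'}$ for the other such contours $\gamma'$. This gives
\eqref{eq:rec} for $\Xi$.

Since $\mathscr D_\gamma\subsetneq\mathscr D$, induction on $|\mathscr D|$ yields
$Z=\Xi$. Take $\mathscr D=\{\gamma:\I(\gamma)\subset\Lambda\}$. As $\Lambda$ is an
interval, Lemma~\ref{lem:unique} gives $Z(\mathscr D)=Z^+_{\Lambda,\beta,h}$.
\end{proof}

\subsection{The series for the pressure}\label{sec:formal}

For $\bG=(\Gamma_1,\dots,\Gamma_n)\in\mathscr P^n$, let
\[
 \phi_n(\bG):=\sum_{G\in\Gr(\{1,\dots,n\})}\prod_{\{i,j\}\in G}
 \bigl(-\ind_{\Gamma_i\not\sim\Gamma_j}\bigr).
\]
We use two standard facts, valid for any finite set of polymers with a symmetric
and reflexive incompatibility relation and complex activities. First, if the series
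\eqref{eq:series} converges absolutely, then its exponential is the partition
function of the polymer gas \cite[Chapter~5]{FV}. Second, Penrose's inequality
holds \cite{Pe} (see also \cite{FP}):
\begin{equation}\label{eq:penrose}
 |\phi_n(\bG)|\le\sum_{T\in\Tr_n}\prod_{\{i,j\}\in T}
 \ind_{\Gamma_i\not\sim\Gamma_j}.
\end{equation}

\subsection{An upper bound to the activity}

\begin{lemma}\label{lem:activity}
Let $\beta\ge1$ and $\|h\|_1\le1/(4\beta)$. Then no $Z^*_{\beta,h}(\gamma)$
vanishes, so $z^+_{\beta,h}(\Gamma)$ is holomorphic near $h$, and
\[
 |z^+_{\beta,h}(\Gamma)|\le\bar z(\Gamma):=
 \prod_{\gamma\in\Gamma}\bigl(16\beta e^{-\beta H(\gamma)/2}\bigr)
 \sum_{T\in\Tr(\Gamma)}\prod_{\{\gamma,\gamma'\}\in T}J(\I(\gamma),\I(\gamma')).
\]
\end{lemma}

\begin{proof}
For any $D$, the number $\theta=2\beta\sum_{x\in D}h_x$ has $|\theta|\le\frac12$.
Hence $|e^{-\theta}|\le2$ and
$\operatorname{Re}e^{-\theta}\ge e^{-1/2}\cos\frac12>\frac12$. It follows that
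$|Z^*_{\beta,h}(\gamma)|\ge\frac12Z^*_{\beta,0}(\gamma)$ and, by
Lemma~\ref{lem:energy}(i), that
\[
 \sum_{\Delta_\gamma\in\mathscr I(\gamma)}
 \Bigl|\frac{e^{-\beta H_h(D_\gamma)}}{Z^*_{\beta,h}(\gamma)}\Bigr|
 \le4e^{-\frac34\beta H(\gamma)}.
\]
The sum over graphs in \eqref{eq:activity} is nonnegative, and it can only grow if
each $D_\gamma$ is replaced by $\I(\gamma)$. Put
$u_{\{\gamma,\gamma'\}}=4\beta J(\I(\gamma),\I(\gamma'))$. Every connected graph
contains a spanning tree, and $e^u-1\le ue^u$, so
\[
 \sum_{G}\prod_{f\in G}(e^{u_f}-1)
 \le\sum_T\prod_{f\in T}(e^{u_f}-1)\prod_{f\notin T}e^{u_f}
 \le e^{\sum_fu_f}\sum_T\prod_{f\in T}u_f .
\]
By Lemma~\ref{lem:energy}(ii), $\sum_fu_f\le\frac\beta4\sum_\gamma H(\gamma)$.
Multiplying the two bounds proves the lemma.
\end{proof}

\section{Sums over trees}\label{sec:trees}

\begin{lemma}\label{lem:tau}
Let $D,D'\Subset\Z$ be nonempty.

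\textup{(i)} If $D\cap D'\ne\emptyset$, then $\tau(D)\tau(D')\le\tau(D\cup D')$.

\textup{(ii)} If $|D|\le n$, then
$\sum_{u\in\Z}\tau(D\cup\{u\})\le\kappa_n\tau(D)$, where
$\kappa_n=n(1+2\cdot4^n\zeta(\alpha))$.
\end{lemma}

\begin{proof}
(i) The union of a tree on $D$ and a tree on $D'$ contains a tree on $D\cup D'$,
and all edge weights are at most $1$.

(ii) Let $u\notin D$. In an optimal tree on $D\cup\{u\}$, let $y$ be the neighbor
of $u$ closest to $u$. Delete $u$ and join its other neighbors $y'$ to $y$. The
result is a tree on $D$, and $|y'-y|\le2|y'-u|$. Hence
$\tau(D\cup\{u\})\le4^n\tau(D)\sum_{y\in D}|u-y|^{-\alpha}$. Sum over
$u\notin D$, and add the $|D|$ terms with $u\in D$.
\end{proof}

Let $\mathscr V$ be a countable set. Suppose that each $v\in\mathscr V$ has a halo
$S(v)\Subset\Z$, a weight $w(v)\ge0$ and a size $a(v)\ge0$. Let
$K:\mathscr V^2\to[0,\infty)$ be symmetric. For $\emptyset\ne A\Subset\Z$, define
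\[
 W(A):=\sum_{n\ge1}\frac1{n!}\sum_{T\in\Tr_n}\
 \sum_{\substack{v_1,\dots,v_n\in\mathscr V\\A\subset\bigcup_iS(v_i)}}\
 \prod_{i=1}^nw(v_i)\prod_{\{i,j\}\in T}K(v_i,v_j).
\]

\begin{lemma}\label{lem:tree}
Let $N\ge1$, $C_N=N^N\kappa_{2N}^{2N}$ and $\varepsilon\le1/C_N$. Assume that
\begin{enumerate}
 \item[(a)] $\sum_{v'}K(v,v')w(v')e^{a(v')}\le a(v)$ for all $v$;
 \item[(b)] $K(v,v')\le\sum_{x\in S(v),\,y\in S(v')}\tau(\{x,y\})$ for all $v,v'$;
 \item[(c)] $\sum_{v:\,D\subset S(v)}w(v)e^{a(v)}\le\varepsilon\,\tau(D)$ whenever
 $1\le|D|\le N$.
\end{enumerate}
Then $W(A)\le C_N\,\varepsilon\,\tau(A)$ whenever $1\le|A|\le N$.
\end{lemma}

\begin{proof}
For $B\Subset\Z$, let $R_m(v,B)$ be the weight of the trees rooted at $v$ that have
at most $m$ generations and whose halos cover $B$. That is, $R_0=0$ and, for
$m\ge1$, with $v_0=v$,
\[
 R_m(v,B):=\sum_{n\ge0}\frac1{n!}\sum_{T}\
 \sum_{\substack{v_1,\dots,v_n\\B\subset\bigcup_{i=0}^nS(v_i)}}\
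 \prod_{i=0}^nw(v_i)\prod_{\{i,j\}\in T}K(v_i,v_j),
\]
where $T$ runs over the trees on $\{0,\dots,n\}$ in which every vertex is fewer
than $m$ steps from $0$. Put $Q_m(v,B)=\sum_{v'}K(v,v')R_m(v',B)$.

Removing the root leaves $k\ge0$ rooted trees, which we list in order at the price
of a factor $1/k!$. Assign each point of $B$ to the root or to one of these trees,
choosing one that covers it. Let $B_0$ be the set assigned to the root. The other
points form nonempty blocks $B_1,\dots,B_p$, which can be given to distinct trees
in $k!/(k-p)!$ ways. The remaining $k-p$ trees are unconstrained and sum to an
exponential. Therefore
\begin{equation}\label{eq:root}
 R_{m+1}(v,B)\le w(v)\,e^{Q_m(v,\emptyset)}\sum_{B_0\subset B\cap S(v)}\
 \sum_{\{B_1,\dots,B_p\}}\ \prod_{j=1}^pQ_m(v,B_j).
\end{equation}
The last sum is over the partitions of $B\setminus B_0$, and it equals $1$ if
$B_0=B$.

\emph{Step 1.} We have $Q_m(v,\emptyset)\le a(v)$ for all $m$ and $v$. This is
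clear for $m=0$. If it holds for $m$, then \eqref{eq:root} gives
$R_{m+1}(v,\emptyset)\le w(v)e^{a(v)}$, and (a) gives it for $m+1$.

\emph{Step 2.} We show by induction on $m$ that
\begin{equation}\label{eq:claim}
 \sum_{v:\,u\in S(v)}R_m(v,B)\le C_N\,\varepsilon\,\tau(B\cup\{u\})
 \qquad\text{for all }u\in\Z\text{ and }|B|\le N-1.
\end{equation}
The case $m=0$ is trivial. Assume \eqref{eq:claim} for $m$, and write
$\kappa=\kappa_{2N}$. Using (b), then \eqref{eq:claim} with
$C_N\varepsilon\le1$, and then both parts of Lemma~\ref{lem:tau}, we get
\[
 Q_m(v,B_j)\le\sum_{x\in S(v)}\sum_{y\in\Z}\tau(\{x,y\})\,\tau(B_j\cup\{y\})
 \le\kappa\sum_{x\in S(v)}\tau(B_j\cup\{x\}).
\]
Insert this and Step~1 in \eqref{eq:root}, and sum over the $v$ with $u\in S(v)$.
For fixed $B_0,\dots,B_p$ and $x_1,\dots,x_p$, the halo $S(v)$ must contain
$B_0\cup\{u,x_1,\dots,x_p\}$, a set of at most $N$ points. By (c) and
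Lemma~\ref{lem:tau}, the term indexed by $B_0,\dots,B_p$ is at most
\begin{align*}
 &\varepsilon\kappa^p\sum_{x_1,\dots,x_p}\tau(B_0\cup\{u,x_1,\dots,x_p\})
 \prod_{j=1}^p\tau(B_j\cup\{x_j\})\\
 &\qquad\le\varepsilon\kappa^p\sum_{x_1,\dots,x_p}\tau(B\cup\{u,x_1,\dots,x_p\})
 \le\varepsilon\kappa^{2p}\,\tau(B\cup\{u\}).
\end{align*}
There are at most $N^N$ such terms, and $p\le N$. This proves \eqref{eq:claim} for
$m+1$.

Finally, fix $u\in A$. In each term of $W(A)$, some $S(v_i)$ contains $u$. Taking
that vertex as the root changes $1/n!$ into $1/(n-1)!$. Hence
$W(A)\le\sup_m\sum_{v:\,u\in S(v)}R_m(v,A\setminus\{u\})$, and \eqref{eq:claim}
applies.
\end{proof}

\section{Convergence of the expansion}\label{sec:conv}

For $\bG\in\mathscr P^n$, put $S(\bG)=\bigcup_iS(\Gamma_i)$ and
$\I(\bG)=\bigcup_i\I(\Gamma_i)$, and let
\[
 \psi_h(\bG):=\frac{\phi_n(\bG)}{n!}\prod_{i=1}^nz^+_{\beta,h}(\Gamma_i),\qquad
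 \bar\psi(\bG):=\frac{|\phi_n(\bG)|}{n!}\prod_{i=1}^n\bar z(\Gamma_i).
\]
Sums over $\bG$ now include the sum over $n\ge1$. By Lemma~\ref{lem:activity},
$|\psi_h|\le\bar\psi$ when $\|h\|_1\le1/(4\beta)$.

\begin{proposition}\label{prop:clusters}
For every $N\ge2$ there is $C'_N$ such that, for all sufficiently large $\beta$ and
all $A$ with $1\le|A|\le N$,
\[
 \sum_{\bG:\,A\subset S(\bG)}\bar\psi(\bG)\le C'_N\,\beta e^{-2\beta}\,\tau(A).
\]
\end{proposition}

\begin{proof}
Let $\varepsilon=16e^{8+16c_0N}\beta e^{-2\beta}$. Take $\beta$ so large that
$\beta/2-2\ge4c_0N$ and $C_N^2\varepsilon\le1$.

\emph{From contours to polymers.} Apply Lemma~\ref{lem:tree} with
\[
 \mathscr V=\mathscr C,\quad a(\gamma)=H(\gamma),\quad
 w(\gamma)=16\beta e^{-(\beta/2-1)H(\gamma)},\quad
 K(\gamma,\gamma')=J(\I(\gamma),\I(\gamma'))\ind_{\gamma\parallel\gamma'}.
\]
Condition (b) holds because $\I(\gamma)\subset S(\gamma)$. Condition (c) is
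Corollary~\ref{cor:contours} with $\lambda=\beta/2-2$. Condition (a) follows from
(c) for single points:
\[
 \sum_{\gamma'}K(\gamma,\gamma')w(\gamma')e^{a(\gamma')}
 \le\sum_{\substack{x\in\I(\gamma)\\y\notin\I(\gamma)}}J_{xy}
 \sum_{\gamma':\,y\in S(\gamma')}w(\gamma')e^{a(\gamma')}
 \le\frac\varepsilon2H(\gamma).
\]
Put $a(\Gamma)=\sum_{\gamma\in\Gamma}H(\gamma)$. A polymer with $n$ contours can be
ordered in $n!$ ways, so the definition of $\bar z$ gives
\begin{equation}\label{eq:polymers}
 \sum_{\Gamma:\,A\subset S(\Gamma)}\bar z(\Gamma)e^{a(\Gamma)}\le W(A)
 \le C_N\,\varepsilon\,\tau(A),\qquad1\le|A|\le N.
\end{equation}

\emph{From polymers to clusters.} Apply Lemma~\ref{lem:tree} again, with
$C_N\varepsilon$ in place of $\varepsilon$ and
\[
 \mathscr V=\mathscr P,\quad a(\Gamma)\text{ as above},\quad w=\bar z,\quad
 K(\Gamma,\Gamma')=\ind_{\Gamma\not\sim\Gamma'}.
\]
Condition (c) is \eqref{eq:polymers}. By Lemma~\ref{lem:cut}, incompatible polymers
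have intersecting halos, which gives (b). The same lemma, together with
\eqref{eq:polymers} for two points, gives (a):
\begin{equation}\label{eq:KP}
 \sum_{\Gamma\not\sim\Gamma_0}\bar z(\Gamma)e^{a(\Gamma)}
 \le\sum_{\gamma_0\in\Gamma_0}
 \sum_{\substack{x\in\I(\gamma_0)\\y\notin\I(\gamma_0)}}\
 \sum_{\Gamma:\,x,y\in S(\Gamma)}\bar z(\Gamma)e^{a(\Gamma)}
 \le\frac{C_N\varepsilon}2\,a(\Gamma_0).
\end{equation}
By \eqref{eq:penrose}, the sum in the proposition is at most the new $W(A)$, hence
at most $C_N^2\,\varepsilon\,\tau(A)$.
\end{proof}

\begin{remark}
The counterpart of \eqref{eq:KP} in \cite[Section~5.3]{BC} uses only that
incompatible polymers have nearby minus sets. That condition is also met by every
contour nested in $\gamma_0$. The count of translates given there appears to omit
these contours, whose number can be of order $|\I(\gamma_0)|$ and so is not
$O(H(\gamma_0))$. Lemma~\ref{lem:cut} avoids the problem, because it discards the
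polymers that lie wholly inside $\gamma_0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:clusters} with $N=2$, for large $\beta$ we have
\begin{equation}\label{eq:onepoint}
 \sum_{\bG:\,x\in\I(\bG)}\bar\psi(\bG)\le e^{-\beta}\qquad\text{for all }x\in\Z .
\end{equation}
Summing over $x\in\Lambda$ gives \eqref{eq:main}, even with $\bar z$ in place of
$|z^+_{\beta,h}|$. For an interval $\Lambda$, Lemma~\ref{lem:gas} and the first
fact in Section~\ref{sec:formal} then give
$e^{L_\Lambda(h)}=Z^+_{\Lambda,\beta,h}$.

By translation invariance,
\[
 \frac{L_\Lambda(0)}{|\Lambda|}=\sum_{\bG:\,\min\I(\bG)=0}\psi_0(\bG)\,
 \frac{\#\{x:x+\I(\bG)\subset\Lambda\}}{|\Lambda|}.
\]
Each fraction is at most $1$ and tends to $1$. So $p_\beta(0)$ exists, by
\eqref{eq:onepoint} and dominated convergence.

Now let $h$ vary in the open set $\{h\in\mathbb C^A:\|h\|_1<1/(4\beta)\}$, which
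contains the polydisk of the theorem. Then
\[
 L_\Lambda(h)-L_\Lambda(0)=
 \sum_{\bG:\,\I(\bG)\subset\Lambda,\ \I(\bG)\cap A\ne\emptyset}
 \bigl(\psi_h(\bG)-\psi_0(\bG)\bigr).
\]
The terms are holomorphic, do not depend on $\Lambda$, and are bounded by
$2\bar\psi(\bG)$. By \eqref{eq:onepoint}, the difference converges uniformly to a
bounded holomorphic function as $\Lambda\uparrow\Z$. Dividing by $|\Lambda|$ shows
that $p_\beta(h)$ exists and equals $p_\beta(0)$, so it is analytic as well.
\end{proof}

\section{Correlations of $n$ points}\label{sec:corr}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
Let $|A|=N$, and let $\Lambda\supset A$ be an interval. By Theorem~\ref{thm:main},
$\log Z^+_{\Lambda,\beta,h}=\sum_{\I(\bG)\subset\Lambda}\psi_h(\bG)$ for small real
$h$ supported in $A$. The series converges uniformly on a complex neighborhood of
$0$, so it can be differentiated term by term.

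Since $\psi_h(\bG)$ depends only on the field in $\I(\bG)$, its derivative
$\partial_A\psi_h(\bG)$ vanishes unless $A\subset\I(\bG)\subset S(\bG)$. In that
case, Cauchy's estimate on the polydisk of radius $1/(4\beta N)$ gives
$|\partial_A\psi_h(\bG)|\le(4\beta N)^N\bar\psi(\bG)$ at $h=0$. By
Proposition~\ref{prop:clusters}, the differentiated series converges absolutely.
Thus the limit $\Lambda\uparrow\Z$ exists, and
\[
 \bigl|\langle:\!\sigma_A\!:\rangle^+_\beta\bigr|
 \le(4N)^N\sum_{\bG:\,A\subset S(\bG)}\bar\psi(\bG)
 \le(4N)^NC'_N\,\beta e^{-2\beta}\,\tau(A).
\]
For $\beta\ge\beta_0(\alpha,N)$, the right side is at most $e^{-\beta}\tau(A)$.
\end{proof}

\section{Concluding remarks}

Section~\ref{sec:trees} uses only the triangle inequality and the summability of
$|x|^{-\alpha}$. With other constants, it holds on $\Z^d$ for $\alpha>d$, and it
may be useful for the expansion of \cite{ABMRW}. As in \cite{BC}, the threshold
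$\beta_0$ in Theorem~\ref{thm:corr} depends on the number of points. We have not
tried to optimize it.

\end{document}
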